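\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbH}{\mathbb H}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\epreuve}{\hspace{\fill}$\bigtriangleup$\par\medskip}
\newcommand{\NB}{\par\medskip\noindent{\bf Remark:~}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title{{\bf A necessary and sufficient condition in the limit theorem for random walk in dependent random scenery}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a centered irreducible random walk on $\bbZ$ with finite variance, and let $\xi=(\xi_i)_{i\in\bbZ}$ be a random scenery independent of $S$. When $\xi$ is stationary and integrable, we prove that $\Sigma_n=\sum_{k=0}^n\xi_{S_k}$ obeys the functional limit theorem of Kesten and Spitzer (1979) if and only if the partial sums of $\xi$ obey the invariance principle in $L^2([0,1])$. For strongly aperiodic walks, a two-sided form of this criterion, taken up to reflection, is necessary and sufficient for every scenery, without stationarity or moments. To prove necessity we show that Brownian motion in Brownian scenery determines both its motion and its scenery up to reflection.
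\end{abstract}

\section{Introduction}

Consider a random walk $S=(S_k)_{k\ge0}$ on $\bbZ$ and a family $\xi=(\xi_i)_{i\in\bbZ}$ of real random variables independent of $S$. The associated random walk in random scenery is
$$\Sigma_n=\sum_{k=0}^n\xi_{S_k},\qquad n\ge0 .$$
Kesten and Spitzer (1979) and Borodin (1979) studied this process for independent and identically distributed sceneries. When the steps and the scenery are centered with finite variance, $(n^{-3/4}\Sigma_{[nt]})_{t\ge0}$ converges to a multiple of a self-similar process $\Delta$, called Brownian motion in Brownian scenery.

Several authors have removed the independence of the $\xi_i$. Lang and Nguyen (1983) treated strongly correlated sceneries, for which the limit is different. The method of Cadre (1995) covers martingale differences. P\`ene (2006) obtained the convergence of $n^{-3/4}\Sigma_n$ under decorrelation assumptions suited to hyperbolic systems, and Dolgopyat {\it et al.} (2023) did so for skew products with a mixing fiber action. Guillotin-Plantard and Prieur (2010) proved the functional theorem for stationary square integrable sceneries whose $\theta_2$-dependence coefficients decay somewhat faster than $n^{-3/2}$. The most general criterion we know is that of Dombry and Guillotin-Plantard (2009), which also allows more general walks. For a Brownian limit, it asks that the finite-dimensional distributions of the partial sums of $\xi$ converge and that $\bbE(\sum c_i\xi_i)^2\le C\sum c_i^2$ for all weights $c_i$. It yields the convergence of the finite-dimensional distributions of $\Sigma$. All these conditions are sufficient ones, and all require second moments.

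Here we find the exact condition for walks with finite variance. The Kesten--Spitzer theorem turns out to be {\it equivalent} to the invariance principle for the scenery in the $L^2$ topology. This condition is strictly weaker than Donsker's theorem, and strictly stronger than the convergence of finite-dimensional distributions, even for stationary ergodic sceneries.

For sufficiency we use a discrete It\^o formula. The use of It\^o's formula to transfer an invariance principle appears, for diffusions in a random potential, in Iftimie {\it et al.} (2008), and our resolvent decomposition is the one of Kipnis and Varadhan (1986). Necessity is the harder half. It requires a reverse inequality, valid for every deterministic scenery, and a reconstruction theorem for $\Delta$. Reconstruction of discrete sceneries goes back to Benjamini and Kesten (1996) and Matzinger (2005), and related continuous problems were solved by Burdzy (1993) and Gross (2020). We are not aware of an earlier reconstruction theorem for $\Delta$, or of an earlier converse to the Kesten--Spitzer theorem for dependent sceneries.

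Section \ref{def} introduces the conditions on the scenery, and Section \ref{res} states the results. Section \ref{time} contains two inequalities for additive functionals of the walk. Examples are given in Section \ref{examples}, and the theorems are proved in Section \ref{proofs}.

\section{Conditions on the scenery}\label{def}

Define the cumulated scenery by $T_0=0$ and $T_i-T_{i-1}=\xi_i$ for $i\in\bbZ$. For real $m\ge1$, put
$$W_m(x)=m^{-1/2}\,T_{[mx]},\qquad x\in\bbR,$$
where $[\cdot]$ rounds down. Let $\bbH$ be the space $L^2_{loc}(\bbR)$ modulo constants, with the seminorms
$$\|w\|_K=\inf_{c\in\bbR}\|w-c\|_{L^2([-K,K])},\qquad K\ge1 .$$
It is a Polish space on which translations and dilations act jointly continuously. The reflection of $w$ is $\check w(x)=-w(-x)$. Replacing $(\xi_i)$ by $(\xi_{-i})$ changes $W_m$ into $\check W_m$ in $\bbH$. For a random $w$, let $w^{\rm sym}$ be $w$ or $\check w$ according to an independent fair coin. Throughout, $W$ is a two-sided standard Brownian motion, $\sigma\ge0$ is a constant, and $\Rightarrow$ denotes convergence in distribution.

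\begin{defn}
We consider the following conditions, as $m\to\infty$:
\begin{itemize}
\item[$(IP)$] $W_m\Rightarrow\sigma W$ in $\bbH$;
\item[$(IP^{\pm})$] $W_m^{\rm sym}\Rightarrow\sigma W$ in $\bbH$;
\item[$(N)$] $m^{-2}\sum_{|i|\le m}\xi_i^2\to0$ in probability.
\end{itemize}
\end{defn}

\NB Each condition implies the next one. The first implication holds because $\check W$ has the law of $W$. Under $(IP^\pm)$, the family $W_m$ is tight as $m\to\infty$. The quantity in $(N)$ is at most $\int_{-2}^2(W_m(x)-W_m(x-1/m))^2dx$, and this integral tends to $0$ uniformly on compact subsets of $\bbH$.

Condition $(N)$ also holds for every stationary sequence with $\bbE|\xi_0|<\infty$, since
\begin{equation}\label{L1}
\frac1{m^{2}}\sum_{|i|\le m}\xi_i^2\le\Big(\frac1m\max_{|i|\le m}|\xi_i|\Big)\Big(\frac1m\sum_{|i|\le m}|\xi_i|\Big)\longrightarrow0\quad\mbox{a.s.}
\end{equation}

For comparison with earlier work, we recall the coefficients of Dedecker {\it et al.} (2007).

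\begin{defn}
Let $\xi$ be stationary and square integrable, and let ${\cal M}_0=\sigma(\xi_i,\,i\le0)$. The coefficient $\theta_2(n)$ is the supremum of
$$l^{-1}\big\|\bbE\big(f(\xi_{j_1},\dots,\xi_{j_l})\,|\,{\cal M}_0\big)-\bbE f(\xi_{j_1},\dots,\xi_{j_l})\big\|_2$$
over $l\ge1$, $n\le j_1<\dots<j_l$, and functions $f$ that are $1$-Lipschitz for the $\ell^1$ distance.
\end{defn}

\section{Model and results}\label{res}

The walk starts from $0$. Its steps $X_k$ are independent, identically distributed and centered, with variance $v^2\in(0,\infty)$. Their support generates the group $\bbZ$; this is property ${\bf (P)}$ of Guillotin-Plantard and Prieur (2010). The walk is {\it strongly aperiodic} if the differences of points of the support also generate $\bbZ$.

Let $B$ be a standard Brownian motion independent of $W$, let $L_t(x)$ be its local time, and let
$$\Delta_t=\int_\bbR L_t(x)\,dW(x).$$
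This process is continuous and $3/4$-self-similar, with stationary increments and moments of all orders. By Kolmogorov's criterion, $\bbE\sup_{t\le1}\Delta_t^2<\infty$. The property we characterize is
$$\big(\sqrt v\;n^{-3/4}\,\Sigma_{[nt]}\big)_{t\ge0}\Rightarrow(\sigma\Delta_t)_{t\ge0}\quad\mbox{in }{\cal D}([0,\infty),\bbR).\leqno{(KS)}$$

\begin{theo}\label{main}
Let $\xi$ be any scenery independent of $S$.
\begin{itemize}
\item[(i)] If $S$ is strongly aperiodic, then $(KS)$ holds if and only if $(IP^\pm)$ holds.
\item[(ii)] In general, $(KS)$ and $(N)$ hold together if and only if $(IP^\pm)$ holds.
\end{itemize}
\end{theo}

For stationary sceneries the reflection disappears, and the criterion involves only $T_k$ for $k\ge0$.

\begin{theo}\label{stat}
Let $\xi$ be stationary. Assume that $\bbE|\xi_0|<\infty$ or that $S$ is strongly aperiodic. The following are equivalent:
\begin{itemize}
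\item[(a)] $(KS)$ holds;
\item[(b)] $W_m\Rightarrow\sigma W$ in $L^2([0,1])$;
\item[(c)] the finite-dimensional distributions of $(W_m(x))_{0\le x\le1}$ converge to those of $\sigma W$, and for every $\epsilon>0$,
\begin{equation}\label{lind}
\lim_{\lambda\to\infty}\limsup_{m\to\infty}\bbP\Big(\frac1{m^{2}}\sum_{1\le k\le m}T_k^2\,{\bf 1}_{\{|T_k|>\lambda\sqrt m\}}>\epsilon\Big)=0 .
\end{equation}
\end{itemize}
Without the assumption on $\xi_0$ or $S$, (b) and (c) are still equivalent and imply (a).
\end{theo}

\begin{cor}\label{cor}
A stationary scenery satisfies $(KS)$ in each of the following cases:
\begin{itemize}
\item[(i)] $W_m\Rightarrow\sigma W$ in ${\cal D}([0,1],\bbR)$;
\item[(ii)] the finite-dimensional distributions of $W_m$ converge to those of $\sigma W$, and $\sup_n n^{-1/2}\|T_n\|_p<\infty$ for some $p>1$.
\end{itemize}
\end{cor}

\NB For stationary sceneries and our walks, (ii) with $p=2$ contains the Brownian case of the criterion of Dombry and Guillotin-Plantard (2009). Section \ref{examples} shows that (ii) fails for $p=1$. It also shows that neither $(N)$ nor the reflection can be removed from Theorem \ref{main}. We do not treat walks with infinite variance, and our proof of necessity uses the convergence in ${\cal D}$, not only that of the finite-dimensional distributions.

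\medskip
Two further results lie behind these statements. For $w\in\bbH$ and a Brownian motion $B$ with any starting point, set
\begin{equation}\label{defA}
A_t(w,B)=2\int_{B_0}^{B_t}w(x)\,dx-2\int_0^tw(B_s)\,dB_s .
\end{equation}
This is the formula of Bouleau and Yor (1981) for $\int L_t\,dw$. It is well defined because local times are bounded, and it vanishes when $w$ is constant. We fix a jointly measurable version, so that $w$ may be random and independent of $B$. For smooth $w$, It\^o's formula gives $A_t(w,B)=\int_0^tw'(B_s)ds$. Mollifying $W$, we get $A(W,B)=\Delta$. By (\ref{defA}), almost surely,
\begin{equation}\label{sym}
A(\check w,-B)=A(w,B),\qquad A_{s+t}(w,B)-A_s(w,B)=A_t(w,B_{s+\cdot}).
\end{equation}

\begin{theo}\label{transfer}
Let $a_n>0$, $m=v\sqrt n$ and $w_n(x)=\frac{n}{m a_n}T_{[mx]}$. If $w_n\Rightarrow w$ in $\bbH$ along some sequence of integers $n\to\infty$, then along this sequence
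$$(a_n^{-1}\Sigma_{[nt]})_{t\ge0}\Rightarrow A(w,B)\quad\mbox{in }{\cal D}([0,\infty),\bbR),$$
where $B$ starts from $0$ and is independent of $w$.
\end{theo}

Convergence in the Skorohod topology implies convergence in $\bbH$. Theorem \ref{transfer} therefore also applies to sceneries attracted to stable or fractional processes.

\begin{theo}\label{rigid}
Let $B_0=0$, and let $w$ be a random element of $\bbH$ independent of $B$. If $A(w,B)$ has the law of $\Delta$, then $w^{\rm sym}$ has the law of $W$. Moreover, there is a measurable map $\Phi$ such that, almost surely, $\Phi(\Delta)$ equals $(W,B)$ or $(\check W,-B)$.
\end{theo}

\section{Properties of the additive functionals of the random walk}\label{time}

In this section the scenery is deterministic, and $\bbP_x$ is the law of the walk started from $x$. We write
$$U_k=\sum_{0\le j<k}\xi_{S_j},\qquad Pu(y)=\bbE\,u(y+X_1),\qquad\nabla u(y)=u(y+1)-u(y).$$
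The constants $c,C,\ell_0$ are positive, depend only on the law of $X_1$, and may change from line to line.

Let $d$ be the greatest common divisor of the differences of points of the support of $X_1$, and let $b$ be one such point. Then $b$ and $d$ are coprime. Gnedenko's local limit theorem states that
$$\bbP(S_k=y)=\frac{d}{v\sqrt{2\pi k}}\Big(e^{-y^2/(2v^2k)}+o(1)\Big)$$
uniformly over $y\equiv kb$ mod $d$, the probability being zero for other $y$. It gives, for integers $\ell\ge\ell_0$ and $q\ge1$,
\begin{eqnarray}
&&\sup_y\bbP(S_k=y)\le C(k+1)^{-1/2},\label{llt1}\\
&&\bbP(S_k=y\mbox{ for some }k\le\ell^2/2)\ge c\quad\mbox{if }|y|\le7\ell,\label{llt2}\\
&&\bbP(S_k\in J)\ge c/q\quad\mbox{if }q^2\ell^2\le k\le2q^2\ell^2,\label{llt3}
\end{eqnarray}
where $J\subset[-q\ell,q\ell]$ is any set of $\ell$ consecutive integers. For (\ref{llt2}), note that the expected number of visits to $y$ up to time $\ell^2/2$ is at least $c\ell$. By (\ref{llt1}) and the strong Markov property, it is also at most $C\ell$ times the probability of a visit.

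\begin{pr}\label{upper}
Let $\xi_i=R_i-R_{i-1}$, where $R:\bbZ\to\bbR$ has finite support. Then for all $n\ge1$,
$$\bbE\max_{k\le n}U_k^2\le C\sqrt n\,\|R\|_2^2 .$$
\end{pr}

\noindent{\bf Proof:} The characteristic function $\varphi$ of $X_1$ satisfies ${\rm Re}(1-\varphi(\theta))\ge c\theta^2$ on $[-\pi,\pi]$. Let $u\in\ell^2(\bbZ)$ solve $n^{-1}u+u-Pu=\xi$. Its Fourier transform satisfies
$$|\hat u(\theta)|\le\frac{C|\theta|}{n^{-1}+\theta^2}\,|\hat R(\theta)| .$$
Parseval's identity and the Cauchy--Schwarz inequality give $\|\nabla u\|_2\le C\|R\|_2$ and $\|u\|_\infty\le Cn^{1/4}\|R\|_2$. We have
$$U_k=u(S_0)-u(S_k)+\frac1n\sum_{j<k}u(S_j)+M_k,\qquad M_k=\sum_{j<k}\big(u(S_{j+1})-Pu(S_j)\big).$$
For $k\le n$, the first three terms contribute at most $3\|u\|_\infty$. The last one is a martingale, and by (\ref{llt1}),
$$\bbE M_n^2\le C\sqrt n\sum_y\bbE\big(u(y+X_1)-u(y)\big)^2\le C\sqrt n\,v^2\|\nabla u\|_2^2 .$$
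Doob's inequality completes the proof.\epreuve

The next proposition reverses this inequality. For a set $J$ of $\ell$ consecutive integers, let $J^{(r)}$ be the set of integers within distance $r\ell$ of $J$, and let
$$D(J)=\min_{z\in\bbR}\sum_{i\in J}(T_i-z)^2 .$$
Put $\iota=0$ if $S$ is strongly aperiodic and $\iota=1$ otherwise.

\begin{pr}\label{lower}
There is $c_*>0$, depending only on the law of $X_1$, with the following property. For every scenery, every set $J$ of $\ell\ge\ell_0$ consecutive integers and every $x\in J$,
$$\bbP_x\Big(\max_{k\le\ell^2}U_k^2\ge b(J)\Big)\ge c_*,\qquad\mbox{where }\ b(J)=\ell\,\Big(c_*D(J)-\iota\sum_{i\in J^{(2)}}\xi_i^2\Big)_+ .$$
\end{pr}

\noindent{\bf Proof:} Let $I=J^{(3)}$, let $\tau$ be the exit time from $I$, and let $N=[\ell^2/2]$. By (\ref{llt2}), each $y\in I$ is visited from $x$ by time $N$ with probability at least some $c_1>0$. By the central limit theorem, $\bbP_y(\tau\le N)\ge c_2>0$ for all $y\in I$. We shall prove that if $a>0$ and $\bbP_x(\max_{k\le\ell^2}|U_k|>a)\le c_1c_2/2$, then
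\begin{equation}\label{goal}
D(J)\le C\Big(\frac{a^2}{\ell}+\iota\sum_{i\in J^{(2)}}\xi_i^2\Big).
\end{equation}
This suffices. Take $c_*<\min(c_1c_2/2,1/C)$. If the proposition failed, we would have $b(J)>0$, and (\ref{goal}) with $a^2=b(J)$ would give $0<D(J)\le Cc_*D(J)$, which is impossible.

\step{Second moment of $U_\tau$:} The strong Markov property at the first visit to $y\in I$ gives
$$\bbP_y\big(\max_{k\le N}|U_k|>2a\big)\le c_2/2 .$$
Taking $k=1$ shows that $|\xi_y|\le2a$ on $I$. Now run the walk in rounds. A round stops after $N$ steps, or at time $\tau$, or when the sum collected during the round exceeds $2a$ in absolute value, whichever comes first. Each round changes $U$ by at most $4a$. Given the past, it ends at time $\tau$ with probability at least $c_2/2$. The number of rounds is thus dominated by a geometric variable, and $\bbE_yU_\tau^2\le Ca^2$ for all $y\in I$.

\step{Energy of the potential:} Put $u(y)=\bbE_yU_\tau$. Then $u=0$ outside $I$, $u-Pu=\xi$ on $I$, and $\|u\|_\infty\le Ca$. Let $V(y)$ be the variance of $u(y+X_1)$. The martingale $U_{k\wedge\tau}+u(S_{k\wedge\tau})$ converges to $U_\tau$, so
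$$\bbE_z\sum_{k<\tau}V(S_k)\le Ca^2,\qquad z\in I .$$
We sum this over $z$. For $y\in J^{(2)}$, time reversal and Kolmogorov's maximal inequality give
$$\sum_{z\in I}\sum_{k\ge0}\bbP_z(S_k=y,\,\tau>k)=\sum_{k\ge0}\bbP(y-S_j\in I\mbox{ for all }j\le k)\ge c\,\ell^2 .$$
Since $I$ has $7\ell$ points, $\sum_{J^{(2)}}V\le Ca^2/\ell$.

Fix $b,b'$ in the support of $X_1$ and let $y\in I$. With constants depending on $b,b'$,
$$(u(y+b)-u(y+b'))^2\le CV(y),\qquad(u(y+b)-u(y))^2\le C\big(V(y)+\xi_y^2\big).$$
The second bound comes from $\bbE(u(y+X_1)-u(y))^2=V(y)+\xi_y^2$. We can write $1$ as a fixed finite sum of differences $b-b'$ if $\iota=0$, and of terms $\pm b$ if $\iota=1$. Telescoping then gives, for $\ell\ge\ell_0$,
\begin{equation}\label{grad}
\sum_{y\in J^{(1)}}\nabla u(y)^2\le C\Big(\frac{a^2}{\ell}+\iota\sum_{i\in J^{(2)}}\xi_i^2\Big).
\end{equation}

\step{Return to $T$:} Let $F(y)=\sum_{i\le y}u(i)$. Since $\xi=u-Pu$ on $I$, the function $T+PF-F$ is constant on $J$. Since $\bbE X_1=0$,
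$$PF(y)-F(y)=\bbE\,G_{X_1}(y),\qquad G_b(y)=F(y+b)-F(y)-b\,u(y).$$
Here $G_b(y)$ is a signed sum of $|b|$ terms $u(y+j)-u(y)$ with $|j|\le|b|$. Therefore $\|G_b\|_{\ell^2(J)}\le b^2\|\nabla u\|_{\ell^2(J^{(1)})}$ when $|b|\le\ell$. When $|b|>\ell$,
$$\|G_b\|_{\ell^2(J)}\le2|b|\sqrt\ell\,\|u\|_\infty\le Cb^2a/\sqrt\ell .$$
Taking expectations, $D(J)^{1/2}\le v^2\big(\|\nabla u\|_{\ell^2(J^{(1)})}+Ca/\sqrt\ell\big)$. Together with (\ref{grad}), this proves (\ref{goal}).\epreuve

\section{Examples}\label{examples}

In this section, $(\eta_i)_{i\in\bbZ}$ is a sequence of independent fair signs, independent of all other variables.

\subsection{Example 1: the exact rate for $\theta_2$-dependent sceneries}

Let $g$ be positive and non-increasing, with limit $0$. We claim that {\it every centered stationary square integrable scenery with $\theta_2\le g$ satisfies $(KS)$ for some $\sigma$ if and only if}
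\begin{equation}\label{rate}
\sum_{k\ge1}k^{-1/2}g(k)<\infty .
\end{equation}
For $g(k)=k^{-a}$ this means $a>1/2$, whereas the theorem of Guillotin-Plantard and Prieur (2010) needs $a>3/2$.

Assume (\ref{rate}). The scenery is mixing, hence ergodic, because $\theta_2(n)\to0$. Also $\|\bbE(T_n|{\cal M}_0)\|_2\le\sum_{k\le n}g(k)$, so
$$\sum_nn^{-3/2}\|\bbE(T_n|{\cal M}_0)\|_2<\infty .$$
Peligrad and Utev (2005) proved that a centered stationary ergodic square integrable sequence with this property satisfies Donsker's theorem, with $\sigma^2=\lim\bbE T_n^2/n$. Corollary \ref{cor}(i) applies. (This half could also be reached through the criterion of Dombry and Guillotin-Plantard.)

Assume now that (\ref{rate}) fails. Define $c_i\ge0$ by $c_i^2=g(2^{i+1})^2-g(2^{i+2})^2$, and put $\alpha_j=2^{-(i+1)/2}c_i$ for $2^i\le j<2^{i+1}$. Let $\xi_k=\sum_{j\ge1}\alpha_jZ_{k-j}$, where the $Z_k$ are independent standard Gaussian variables. Resampling $(Z_k)_{k\le0}$ shows that
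$$\theta_2(n)^2\le2\sum_{j\ge n}\alpha_j^2\le g(n)^2 .$$
Since $g(2^{i+1})\le\sum_{l\ge i}c_l$ and $\sum_i2^{i/2}g(2^{i+1})=\infty$, we have $\sum_i2^{i/2}c_i=\infty$, that is, $\sum_j\alpha_j=\infty$. The covariances of $\xi$ are therefore non-negative and not summable, so $\bbE T_n^2/n\to\infty$. As $T_n$ is Gaussian, condition (c) of Theorem \ref{stat} fails for every $\sigma$.

\subsection{Example 2: coboundaries}

Let $\xi_i=\xi_i'+h_i-h_{i-1}$, where $(\xi',h)$ is stationary, $\xi'$ satisfies condition (b) of Theorem \ref{stat}, and $\bbE|h_0|<\infty$. By (\ref{L1}) applied to $h$, the function $m^{-1/2}(h_{[mx]}-h_0)$ tends to $0$ in $L^2([0,1])$. Hence $\xi$ satisfies (b) and $(KS)$.

Integrable coboundaries are thus negligible, contrary to a remark in Section 3 of the preprint version of Guillotin-Plantard and Prieur (2010).

In particular, take $\xi'=\eta$ and let the $h_i$ be independent, with $\bbP(h_0>x)=x^{-3/2}$ for $x\ge1$. Then $m^{-1/2}\max_{k\le m}h_k\to\infty$ in probability. This scenery has infinite variance and violates Donsker's theorem, yet it satisfies $(KS)$.

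\subsection{Example 3: a bounded ergodic scenery for which $(KS)$ fails}

Let $\omega$ be uniformly distributed on the group of $32$-adic integers. Reducing $\omega$ modulo $32^j$, set
$$h_j(i)=2^{-j}\big(16^j-{\rm dist}(\omega+i,32^j\bbZ)\big)_+,\qquad h=\sum_{j\ge1}h_j .$$
The sum is almost surely finite, because $\bbP(h_j(0)\ne0)\le2^{1-j}$. The scenery $\xi_i=\eta_i+h(i)-h(i-1)$ is centered, stationary, ergodic and bounded by $2$. Since $h$ is stationary, the finite-dimensional distributions of $W_m$ converge to those of $W$. Moreover $\bbE h_j(0)=4^j$ and $\bbE|h_j(1)-h_j(0)|=2\cdot4^{-j}$, so
$$\bbE|T_n|\le\sqrt n+2\sum_j\min(n4^{-j},4^j)\le C\sqrt n .$$
Take $m=32^j$, so that $\sqrt m=o(8^j)$. At least $16^j$ integers $k\in[1,m]$ satisfy $h(k)\ge8^j/2$. With probability tending to $1$, all of them satisfy $T_k\ge8^j/4$. For any fixed $\lambda$, the normalized sum in (\ref{lind}) is then at least $1/16$. Hence $(KS)$ fails for every $\sigma$.

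\subsection{Example 4: periodicity and reflection}

Let $S$ be the simple random walk and $\xi_i=\eta_i+(-1)^ii$. The second term contributes $\sum_{k\le n}(-1)^kS_k$ to $\Sigma_n$. Since $S_{2k}-S_{2k+1}=-X_{2k+1}$, this contribution is of order $\sqrt n$, uniformly over times up to $n$. So $(KS)$ holds, while $(N)$ and $(IP^\pm)$ fail.

Next, let $m_j=2^{j^2}$. Start from independent standard Gaussian variables $\xi_i$ and, for each $j\ge1$, condition the block $(\xi_i)_{m_j<|i|\le2m_j}$ on the event
$$E_j=\Big\{\sum_{m_j<i\le2m_j}(\xi_i-\xi_{-i})>0\Big\}.$$
Then $W_{m_j}$ converges to $W$ conditioned on $W(2)-W(1)>W(-1)-W(-2)$, so $(IP)$ fails.

On the other hand, blocks with $m_j/m\to0$ make a vanishing contribution to $W_m$, and blocks with $m_j/m\to\infty$ leave every compact set. At most one block remains at scale $m$. Reflection exchanges $E_j$ and its complement, so symmetrization removes the conditioning on that block. Thus $(IP^\pm)$ and $(KS)$ hold.

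\section{Proofs of the theorems}\label{proofs}

We first prove Theorem \ref{transfer}, and with it the sufficiency in Theorem \ref{main}. For necessity we show that $(W_m)$ is tight, and we identify its limits by Theorem \ref{rigid}. The proof of Theorem \ref{rigid} is independent of the rest and comes last.

\step{Proof of Theorem \ref{transfer}:} By Skorohod's representation theorem and the independence of $S$ and $\xi$, it suffices to consider deterministic sceneries, depending on $n$, for which $w_n\to w$ in $\bbH$.

Fix a time horizon $t_0$, and fix $K\ge1$ and $\epsilon>0$. Choose representatives with $w_n\to w$ in $L^2([-K-1,K+1])$, and choose $f\in C_c^\infty(\bbR)$ within distance $\epsilon$ of $w$ in this space. Put
$$R_i=\big(w_n(i/m)-f(i/m)\big){\bf 1}_{\{|i|\le Km+1\}} .$$
Then $\|R\|_2^2\le m\epsilon^2$ for large $n$. Uniformly in $|i|\le Km$,
$$\frac{\xi_i}{a_n}=\frac1n\big(f'(i/m)+O(1/m)\big)+\frac mn(R_i-R_{i-1}).$$
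On the event $\{\max_{k\le nt_0}|S_k|\le Km\}$, this splits $a_n^{-1}\Sigma_{[nt]}$, $t\le t_0$, into two processes. By Donsker's theorem, the first converges to $\int_0^tf'(B_s)ds=A_t(f,B)$. By Proposition \ref{upper}, the supremum of the second has second moment at most $C(t_0)\,m^3n^{-3/2}\epsilon^2=C(t_0)v^3\epsilon^2$.

On the event $\{\sup_{t\le t_0}|B_t|<K\}$, we have $A(w,B)-A(f,B)=A((w-f){\bf 1}_{[-K,K]},B)$ up to time $t_0$. By (\ref{defA}), Doob's inequality and $\sup_x\bbE L_{t_0}(x)\le\sqrt{t_0}$, the supremum of this process has second moment at most $C(K+\sqrt{t_0})\epsilon^2$.

We conclude by letting $n\to\infty$, then $\epsilon\to0$, then $K\to\infty$.\epreuve

\step{Proof of Theorem \ref{main}:} From now on,
$$m=v\sqrt n,\qquad a_n=v^{-1/2}n^{3/4}=v^{-2}m^{3/2},$$
so that $w_n=W_m$. Convergence of $W_m$ or $W_m^{\rm sym}$ in $\bbH$ need only be checked along these values of $m$. Indeed, the ratio of consecutive values tends to $1$, and
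\begin{equation}\label{dil}
W_{rm}(x)=r^{-1/2}W_m(rx).
\end{equation}

\step{Sufficiency:} Assume $(IP^\pm)$. We saw in Section \ref{def} that $(N)$ holds and that $(W_m)$ is tight. If $w$ is a limit along a subsequence, then $w^{\rm sym}$ has the law of $\sigma W$. By (\ref{sym}), $A(w,B)$ has the law of $A(w^{\rm sym},B)$, which is that of $\sigma\Delta$. Theorem \ref{transfer} gives $(KS)$.

\step{Tightness of the scenery:} Assume $(KS)$, and assume $(N)$ if $\iota=1$. Since $\Delta$ is continuous and starts from $0$, the processes $a_n^{-1}U_{[nt]}$ also converge to $\sigma\Delta$. Fix $K\ge1$.

First take $J=[-Km-1,Km+1]\cap\bbZ$, and let $\ell$ be its cardinality. Proposition \ref{lower}, applied conditionally on $\xi$, gives
$$\bbP\big(b(J)>\lambda a_n^2\big)\le c_*^{-1}\,\bbP\big(\max_{k\le\ell^2}U_k^2>\lambda a_n^2\big),\qquad\lambda>0 .$$
We have $\|W_m\|_K^2\le m^{-2}D(J)$, and $\iota\,m^{-2}\sum_{J^{(2)}}\xi_i^2\to0$ in probability. Hence $\|W_m\|_K$ is bounded in probability. If $\sigma=0$, it tends to $0$ in probability, and $(IP^\pm)$ is proved. We assume from now on that $\sigma>0$.

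Next fix an integer $q\ge1$. Put $\ell=\lceil Km/q\rceil$ and $J_r=[r\ell,(r+1)\ell)\cap\bbZ$ for $-q\le r<q$. Let
$$Q_j=\max_{k\le\ell^2}\big(U_{j\ell^2+k}-U_{j\ell^2}\big)^2,\qquad Q=\sum_{q^2\le j<2q^2}Q_j .$$
Let $\nu_r$ be the number of $j\in[q^2,2q^2)$ with $S_{j\ell^2}\in J_r$. Let $\nu_r'$ be the number of those $j$ that also satisfy $Q_j\ge b(J_r)$. Then $Q\ge\sum_rb(J_r)\nu_r'$.

By Proposition \ref{lower}, the Markov property and (\ref{llt3}),
$$\bbE(\nu_r'|\xi)\ge c_*\bbE\nu_r\ge cq .$$
By (\ref{llt1}), $\bbE\nu_r\le Cq$ and
$$\bbE\nu_r^2\le2\,\bbE\nu_r\,\Big(1+C\sum_{1\le j<q^2}j^{-1/2}\Big)\le Cq^2 .$$
Given $\xi$, the variable $\sum_rb(J_r)\nu'_r$ thus has mean at least $cq\sum_rb(J_r)$ and $L^2$ norm at most $Cq\sum_rb(J_r)$. The Paley--Zygmund inequality yields
$$\bbP\Big(Q\ge cq\sum_rb(J_r)\,\Big|\,\xi\Big)\ge c,$$
with $c$ independent of $q$.

Put $s=(Kv/q)^2=\lim\ell^2/n$. By $(KS)$, $Q/a_n^2$ converges in distribution to
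$$\sigma^2\sum_{q^2\le j<2q^2}\sup_{t\le s}(\Delta_{js+t}-\Delta_{js})^2 .$$
The mean of this limit is $\sigma^2q^2s^{3/2}\,\bbE\sup_{t\le1}\Delta_t^2=O(1/q)$. Consequently, for every $\epsilon>0$,
$$\lim_{q\to\infty}\limsup_{n\to\infty}\bbP\Big(q\sum_rb(J_r)>\epsilon a_n^2\Big)=0 .$$
Since $q\ell\ge Km$ and the term containing $\iota$ is negligible, we obtain
$$\lim_{q\to\infty}\limsup_{n\to\infty}\bbP\Big(m^{-2}\sum_rD(J_r)>\epsilon\Big)=0 .$$

The quantity $m^{-2}\sum_rD(J_r)$ bounds the squared $L^2([-K,K])$ distance from $W_m$ to a step function with jumps at the points $r\ell/m$. For fixed $q$ and large $n$, such step functions with bounded $\|\cdot\|_K$ lie in a fixed compact set of $L^2([-K,K])$ modulo constants. So, for every $\epsilon>0$, some compact set has an $\epsilon$-neighborhood that contains $W_m$ with probability at least $1-\epsilon$ for large $n$. This holds for every $K$, and hence $(W_m)$ is tight in $\bbH$.

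\step{Identification of the limit:} Let $W_m\Rightarrow w$ along a subsequence. By Theorem \ref{transfer} and $(KS)$, the process $A(w/\sigma,B)$ has the law of $\Delta$. By Theorem \ref{rigid}, $w^{\rm sym}$ has the law of $\sigma W$. This proves $(IP^\pm)$.\epreuve

\step{Proof of Theorem \ref{stat}:} We first show that $(IP^\pm)$ implies $(IP)$ for a stationary scenery. We may assume $\sigma>0$. Let $\mu$ be the law of a subsequential limit of $W_m$, and let $\mu_0$ be the law of $\sigma W$ on $\bbH$. Then $\mu$ is translation invariant and $\mu\le2\mu_0$. Translations act ergodically on $(\bbH,\mu_0)$, so $\mu=\mu_0$.

By Theorem \ref{main} and (\ref{L1}), it remains to prove that $(IP)$, (b) and (c) are equivalent for every stationary scenery.

Assume $(IP)$. Along any sequence $m\to\infty$, use a representation in which $W_m\to\sigma W$ almost surely in $\bbH$. Let $\zeta$ be independent and uniform on $[0,1]$. By stationarity, the process
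$$\tilde W_m(x)=W_m(\zeta+[mx]/m)-W_m(\zeta)$$
has the law of $W_m$. Almost surely, its mean square distance to $\sigma(W(\zeta+x)-W(\zeta))$, the mean being taken over $\zeta$, tends to $0$ uniformly in $x\in[0,1]$. This gives (b) and the convergence of the finite-dimensional distributions. Since compact subsets of $L^2$ have uniformly integrable squares, (b) implies (\ref{lind}). So $(IP)$ implies (c).

Assume (c); the following truncation argument is that of Cremers and Kadelka (1986). Put $\phi_\lambda(y)=(y\wedge\lambda)\vee(-\lambda)$ and $\pi_kf(x)=f(2^{-k}[2^kx])$. By bounded convergence,
$$\lim_{m\to\infty}\bbE\|\phi_\lambda(W_m)-\pi_k\phi_\lambda(W_m)\|_{L^2([0,1])}^2\le\sigma^22^{-k}.$$
Moreover $\pi_k\phi_\lambda(W_m)\Rightarrow\pi_k\phi_\lambda(\sigma W)$. Hence $\phi_\lambda(W_m)\Rightarrow\phi_\lambda(\sigma W)$ in $L^2([0,1])$. Condition (\ref{lind}) removes the truncation and gives (b).

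Assume (b). By (\ref{dil}), $W_m\Rightarrow\sigma W$ in $L^2([0,2K+1])$ for every $K$. Shifting the scenery by $\lceil Km\rceil$ sites gives the convergence for the seminorm $\|\cdot\|_K$. This is $(IP)$.\epreuve

\step{Proof of Corollary \ref{cor}:} Case (i) implies (b). In case (ii), we may assume $p\le2$. Let $m=2^j$ and $k<j$. On $[0,1)$, the function $\pi_{k+1}W_m-\pi_kW_m$ has at most $2^k$ non-zero steps. Each has length $2^{-k-1}$, and its height has $p$-th moment at most $C2^{-kp/2}$. Bounding the $\ell^2$ norm of the heights by their $\ell^p$ norm, we get
$$\bbE\|\pi_{k+1}W_m-\pi_kW_m\|_{L^2([0,1])}\le C2^{-k(1-1/p)} .$$
These bounds are summable in $k$, and $\pi_jW_m=W_m$. So $W_m-\pi_kW_m$ is small for large $k$, uniformly in $j$, and (b) holds along $m=2^j$. It extends to all $m$ by (\ref{dil}) with $r\in(1/2,1]$ and Brownian scaling.\epreuve

\step{Proof of Theorem \ref{rigid}:} For a time interval $I=[a,b]$, write $L_I=L_b-L_a$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\bbR)$. We use Ray's theorem (1963): almost surely, for every interval $I$ with rational endpoints, the continuous function $L_I$ is positive on the interior of $B(I)$. We also need two lemmas, which are proved afterwards.

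\begin{lem}\label{gram}
For compact intervals $I,J\subset[0,\infty)$, the variable $\langle L_I,L_J\rangle$ is almost surely a measurable function of the increments of $\Delta$ within $I$ and within $J$.
\end{lem}

\begin{lem}\label{read}
There is a measurable map $\Psi$ such that $\Psi(A(w,B),B)=w$ almost surely, for every $w\in\bbH$.
\end{lem}

Write $A=A(w,B)$ and $\theta_sA=(A_{s+t}-A_s)_{t\ge0}$. Since $A$ has the law of $\Delta$, we can enlarge the probability space to carry a pair $(W^0,\beta)$ such that $(W^0,\beta,A)$ has the law of $(W,B,\Delta)$. Let $\lambda_I$ denote the local time of $\beta$ during $I$. Our aim is to show that $\beta=\pm B$.

\step{Step 1: $\lambda_I(\beta_s)$ depends on $s$ only through $B_s$.} Fix $I=[a,b]$ and $s>b$. In the Brownian scenery,
$$L_I(B_s)=\lim_{h\downarrow0}h^{-1}\langle L_I,L_{[s-h,s]}\rangle=\lim_{h\downarrow0}h^{-1}\langle L_I,L_{[s,s+h]}\rangle .$$
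By Lemma \ref{gram}, the first limit shows that $L_I(B_s)$ is a function of $\Delta|_{[0,s]}$. The second shows that
$$L_I(B_s)=H_I(\Delta|_{[0,b]},\theta_s\Delta)\quad\mbox{a.s.}$$
for some measurable $H_I\ge0$. By (\ref{sym}), this identity is a property of the triple $(W,B|_{[0,b]},B_{s+\cdot})$. The laws of this triple for different $s>b$ are mutually absolutely continuous. So the same function $H_I$ works for all $s>b$.

We transfer both facts to $(W^0,\beta,A)$. The variable $\lambda_I(\beta_s)$ is measurable with respect to ${\cal F}_s=\sigma(w;B_u,u\le s)$, up to null sets, and it equals $H_I(A|_{[0,b]},\theta_sA)$. By (\ref{sym}) and the Markov property of $B$,
\begin{equation}\label{key}
\lambda_I(\beta_s)=\bbE\big(H_I(A|_{[0,b]},\theta_sA)\,\big|\,{\cal F}_s\big)=y_I(B_s)\quad\mbox{a.s.}
\end{equation}
Here $y_I(x)$ is the average of $H_I(A|_{[0,b]},A(w,B'))$ over an independent Brownian motion $B'$ started from $x$. The random function $y_I$ does not depend on $s$.

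\step{Step 2: $B$ and $\beta$ have the same self-intersections.} Let $J=[a,a']$ and $J'$ be disjoint compact intervals with rational endpoints, with $J$ before $J'$. For fixed $s\in(a,a']$, almost surely $\beta_s$ is interior to $\beta([a,b])$ for some rational $b\in(a,s)$. By (\ref{key}) and Fubini's theorem, there is almost surely a $\sigma$-compact set $G$ of times, of full Lebesgue measure, with two properties:
\begin{itemize}
\item for $s\in G$, identity (\ref{key}) holds for all rational intervals $I$ ending before $s$;
\item for $s\in G\cap J$, we have $\lambda_I(\beta_s)>0$ for some rational $I\subset J$ ending before $s$.
\end{itemize}
By Ray's theorem and the occupation formula, $B(J\cap G)$ has full measure in $B(J)$. The same holds for $J'$.

Suppose that $B(J)$ and $B(J')$ meet. Almost surely their interiors then meet, so there are $s\in J\cap G$ and $t\in J'\cap G$ with $B_s=B_t$. With $I$ as in the second property,
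$$\lambda_I(\beta_t)=y_I(B_t)=y_I(B_s)=\lambda_I(\beta_s)>0 .$$
Hence $\beta_t\in\beta(J)$. We have shown that, up to a null set,
$$\{B(J)\cap B(J')\ne\emptyset\}\subset\{\beta(J)\cap\beta(J')\ne\emptyset\}.$$
These two events have the same probability, so they coincide almost surely. By continuity of the paths, almost surely, for all $s$ and $t$, we have $B_s=B_t$ if and only if $\beta_s=\beta_t$.

\step{Step 3: $\beta=\pm B$.} Both paths are onto $\bbR$. By Step 2, $\beta=\psi\circ B$ for a random bijection $\psi$ of $\bbR$ with $\psi(0)=0$. The map $B:[0,t]\to B([0,t])$ is a quotient map, so $\psi$ is continuous and therefore monotone.

The time spent by $B$ in $[x,x']$ is the time spent by $\beta$ in $\psi([x,x'])$. Thus
$$\int_x^{x'}L_t(z)\,dz=\Big|\int_{\psi(x)}^{\psi(x')}\lambda_{[0,t]}(z)\,dz\Big| .$$
For $x,x'$ in a given compact set and large rational $t$, both integrands are continuous and positive. It follows that $\psi$ is of class $C^1$. Computing quadratic variations along dyadic partitions, we get $t=\int_0^t\psi'(B_s)^2ds$ for all $t$. Hence $|\psi'|=1$, and $\beta=B$ or $\beta=-B$.

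\step{Step 4: conclusion.} By Lemma \ref{read} and (\ref{sym}), almost surely,
$$\Psi(A,B)=w,\qquad\Psi(A,-B)=\check w,\qquad\Psi(A,\beta)=W^0 .$$
So $(W^0,\beta)$ equals $(w,B)$ or $(\check w,-B)$. Therefore $w^{\rm sym}$ has the law of $(W^0)^{\rm sym}$, which is that of $W$.

Finally, take $w=W$, and let $(W^0,\beta)$ be a conditionally independent copy of $(W,B)$ given $\Delta$. What we have proved shows that the conditional law of $(W,B)$ given $\Delta$ is carried by two points exchanged by reflection. We let $\Phi(\Delta)$ be the one whose motion is positive at time $1$.\epreuve

\step{Proof of Lemma \ref{gram}:} The idea is that the squared small increments of $\Delta$ behave like observations of a new white noise, read along the same path $B$. For $0<\delta<1$, put
$$Y_s=\delta^{-7/2}\big((\Delta_{s+\delta^2}-\Delta_s)^2-\delta^3\,\bbE\Delta_1^2\big),\qquad Z_I^\delta=\int_IY_s\,ds .$$
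We shall prove that, for a constant $\gamma>0$,
\begin{equation}\label{weak}
Z_I^\delta Z_J^\delta\longrightarrow\gamma\,\langle L_I,L_J\rangle\quad\mbox{weakly in }L^2(\sigma(W,B))\mbox{ as }\delta\to0 .
\end{equation}
Closed subspaces are weakly closed. So (\ref{weak}) shows that $\langle L_I,L_J\rangle$ is measurable with respect to the increments of $\Delta$ in any right enlargements of $I$ and $J$. The lemma follows by applying this to slightly shorter intervals and using the continuity of $L$.

Let ${\cal G}_s=\sigma(W;B_u,u\le s)$. By self-similarity, $\|Y_s\|_4=O(\delta^{-1/2})$. For fixed $r$, the variables $Y_s-\bbE(Y_s|{\cal G}_s)$ with $s\in(r+\delta^2\bbZ)\cap I$ are martingale differences, and there are $O(\delta^{-2})$ of them. By Burkholder's inequality, their sum has $L^4$ norm $O(\delta^{-3/2})$. Integrating over $r\in[0,\delta^2)$ gives
\begin{equation}\label{mart}
\Big\|Z_I^\delta-\int_I\bbE(Y_s|{\cal G}_s)\,ds\Big\|_4=O(\delta^{1/2}).
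\end{equation}

Let ${\cal I}_2$ be the double Wiener integral with respect to $W$, taken conditionally on $B$. Then $(\int f\,dW)^2={\cal I}_2(f\otimes f)+\|f\|_2^2$. Put $\kappa(y,z)=\bbE(L_1(y)L_1(z))$. By the Markov property and scaling, the integral in (\ref{mart}) equals ${\cal I}_2(k_I)$, where
$$k_I(y,z)=\delta^{-3/2}\int L_I(x)\,\kappa\Big(\frac{y-x}\delta,\frac{z-x}\delta\Big)\,dx .$$
A change of variables gives
$$\langle k_I,k_J\rangle_{L^2(\bbR^2)}=\iint L_I(x)L_J(x')\,\delta^{-1}\rho\Big(\frac{x-x'}\delta\Big)\,dx\,dx',$$
where $\rho(r)=\iint\kappa(y,z)\kappa(y+r,z+r)\,dy\,dz$. If $L_1'$ is an independent copy of $L_1$, then $\rho(r)=\bbE\langle L_1,L_1'(\cdot+r)\rangle^2$. Young's inequality therefore gives $0<\int\rho\le\bbE\|L_1\|_2^2<\infty$. With $\gamma=2\int\rho$, we obtain
\begin{equation}\label{HS}
2\langle k_I,k_J\rangle\to\gamma\langle L_I,L_J\rangle\quad\mbox{a.s.},\qquad2\|k_I\|_2^2\le\gamma\|L_I\|_2^2 .
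\end{equation}
The variable $\|L_I\|_2$ has moments of all orders, and the $L^4$ and $L^2$ norms are equivalent on the second Wiener chaos. Hence ${\cal I}_2(k_I)$ is bounded in $L^4$. In view of (\ref{mart}), it suffices to prove (\ref{weak}) for the products ${\cal I}_2(k_I){\cal I}_2(k_J)$, which are bounded in $L^2$.

The kernel $k_I$ is symmetric and non-negative, and $\iint\kappa=1$. By Schur's test, its norm as an operator on $L^2(\bbR)$ is at most
$$\sup_y\int k_I(y,z)\,dz\le\delta^{1/2}\|L_I\|_\infty\longrightarrow0 .$$
For $f\in L^2(\bbR)$, let ${\cal E}(f)=\exp(\int f\,dW-\frac12\|f\|_2^2)$. The Cameron--Martin formula gives
$$\bbE\big({\cal I}_2(k_I){\cal I}_2(k_J){\cal E}(f)\,\big|\,B\big)=2\langle k_I,k_J\rangle+4\langle k_If,k_Jf\rangle+\langle k_If,f\rangle\langle k_Jf,f\rangle .$$
By (\ref{HS}) and the operator bound, the right side converges almost surely to $\gamma\langle L_I,L_J\rangle$. It is dominated by a constant times $\|L_I\|_2\|L_J\|_2$, so it also converges in $L^1$. Products of the variables ${\cal E}(f)$ with bounded functions of $B$ span a dense subspace of $L^2(\sigma(W,B))$. This proves (\ref{weak}).\epreuve

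\step{Proof of Lemma \ref{read}:} Let $F$ be a primitive of $w$, and fix rationals $x$ and $r>0$. Let $s_1<t_1<s_2<t_2<\cdots$ be the successive times at which $B$ hits $x$ and then exits $(x-r,x+r)$. By the strong Markov property, the variables $A_{t_j}(w,B)-A_{s_j}(w,B)$ are independent and identically distributed. By (\ref{defA}), they are integrable, with mean
$$F(x+r)+F(x-r)-2F(x).$$
By the strong law of large numbers, this mean is almost surely given by a measurable function of $(A(w,B),B)$ that does not depend on $w$. These countably many second differences determine $F$ up to an affine function. They thus define a continuous injection of $\bbH$ into a countable product of real lines. Its inverse is Borel by the Lusin--Souslin theorem, which provides $\Psi$.\epreuve

\section*{References}
{\small\parindent=0pt\parskip=3pt

Benjamini, I. and Kesten, H. (1996). Distinguishing sceneries by observing the scenery along a random walk path. {\it J. Anal. Math.} 69, 97--135.

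Borodin, A. N. (1979). A limit theorem for sums of independent random variables defined on a recurrent random walk. {\it Dokl. Akad. Nauk SSSR} 246, 786--787.

Bouleau, N. and Yor, M. (1981). Sur la variation quadratique des temps locaux de certaines semimartingales. {\it C. R. Acad. Sci. Paris} 292, 491--494.

Burdzy, K. (1993). Some path properties of iterated Brownian motion. In {\it Seminar on Stochastic Processes 1992}, Birkh\"auser, 67--87.

Cadre, B. (1995). Doctoral thesis, Universit\'e de Rennes 1.

Cremers, H. and Kadelka, D. (1986). On weak convergence of integral functionals of stochastic processes with applications to processes taking paths in $L_p^E$. {\it Stochastic Process. Appl.} 21, 305--317.

Dedecker, J., Doukhan, P., Lang, G., Le\'on, J. R., Louhichi, S. and Prieur, C. (2007). {\it Weak Dependence: With Examples and Applications}. Springer.

Dolgopyat, D., Dong, C., Kanigowski, A. and N\'andori, P. (2023). Limit theorems for low dimensional generalized $(T,T^{-1})$ transformations. arXiv:2305.04246.

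Dombry, C. and Guillotin-Plantard, N. (2009). A functional approach for random walks in random sceneries. {\it Electron. J. Probab.} 14, 1495--1512.

Gross, R. (2020). Brownian motion can feel the shape of a drum. arXiv:2011.14153.

Guillotin-Plantard, N. and Prieur, C. (2010). Limit theorem for random walk in weakly dependent random scenery. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 46, 1178--1194. Preprint version: arXiv:0807.3441.

Iftimie, B., Pardoux, \'E. and Piatnitski, A. (2008). Homogenization of a singular random one-dimensional PDE. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 519--543.

Kesten, H. and Spitzer, F. (1979). A limit theorem related to a new class of self similar processes. {\it Z. Wahrsch. Verw. Gebiete} 50, 5--25.

Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. {\it Comm. Math. Phys.} 104, 1--19.

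Lang, R. and Nguyen, X. X. (1983). Strongly correlated random fields as observed by a random walker. {\it Z. Wahrsch. Verw. Gebiete} 64, 327--340.

Matzinger, H. (2005). Reconstructing a two-color scenery by observing it along a simple random walk path. {\it Ann. Appl. Probab.} 15, 778--819.

Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. {\it Ann. Probab.} 33, 798--815.

P\`ene, F. (2006). A limit theorem for a random walk in a stationary scenery coming from a hyperbolic dynamical system. arXiv:math/0601735.

Ray, D. (1963). Sojourn times of diffusion processes. {\it Illinois J. Math.} 7, 615--630.
\par}

\end{document}
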